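# The Optimal Approximation Ratio for Differentially Private Facility Location

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors and for every $\varepsilon>0$, the optimal approximation ratio for $\varepsilon$-differentially private facility location with super-set output on $n$-point metrics. For constant $\varepsilon$ it is $\Theta(\sqrt{\log n})$, whereas the best previous algorithm achieved $O(\log n)$. For small $\varepsilon$ we strengthen Manurangsi's lower bound, and we show that the optimal ratio passes through four regimes. Our algorithm runs in polynomial time and allows arbitrary facility costs. Our lower bound also holds for approximate differential privacy with small $\delta$.

## 1. Introduction

An instance consists of a public $n$-point metric $(V,d)$, public facility costs $f_v\ge0$, and a private list of clients $X=(x_1,\dots,x_m)\in V^m$. Its optimum is
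$$\mathrm{OPT}=\min_{S\subseteq V}\Big(\sum_{v\in S}f_v+\sum_i d(x_i,S)\Big).$$
In the *super-set output* setting of Gupta et al. [GLM+10], an algorithm outputs a map $\psi:V\to V$ and pays
$$\mathrm{cost}(\psi)=\sum_{v\in\psi(\{x_1,\dots,x_m\})}f_v+\sum_i d(x_i,\psi(x_i)).$$
It has *ratio* $\alpha$ if $\mathbb E\,\mathrm{cost}(\psi)\le\alpha\cdot\mathrm{OPT}$ on every input.

An algorithm $\mathcal A$ is $(\varepsilon,\delta)$-DP if $\Pr[\mathcal A(X)\in E]\le e^\varepsilon\Pr[\mathcal A(X')\in E]+\delta$ for all events $E$ and all $X,X'\in V^m$ that differ in one coordinate. It is $\varepsilon$-DP if this holds with $\delta=0$. This is the model of [Man24].

### Previous results

Write $L=\ln n$. Improving on [GLM+10] and [EGLW19], Cohen-Addad et al. [CEF+22] gave an $\varepsilon$-DP algorithm with ratio $O(L/\sqrt\varepsilon)$. All of these algorithms embed the metric into a tree, which loses a factor $\Theta(L)$.

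Esencayi et al. [EGLW19] proved the lower bound $\Omega(1/\sqrt\varepsilon)$. Manurangsi [Man24] proved the lower bound
$$\Omega\big(\min\{L/\ln L,\ \sqrt{L/\varepsilon}\}\big)\qquad\text{for }\varepsilon=O(1).$$
To our knowledge these are the best previous bounds. Manurangsi asked to close the gap, in particular for $\varepsilon=1$, and to extend his lower bound to $\delta=m^{-\Theta(1)}$.

### New results

Assume $n\ge3$. For $0<\varepsilon\le1$, put $\Lambda=\ln(eL/\varepsilon)$ and
$$\Psi_1=\Big(\frac{L^2}{\varepsilon\Lambda}\Big)^{1/3},\qquad \Psi_2=\Big(\frac{L}{\varepsilon\Lambda}\Big)^{1/2},\qquad \Psi=\max\{\Psi_1,\Psi_2,\varepsilon^{-1/2}\}.$$
Define
$$\Phi=\begin{cases}\min\{\sqrt{L/\varepsilon},\ \Psi\}&\text{if }\varepsilon\le1,\\ \max\{1,\ \sqrt{L/\varepsilon}\}&\text{if }\varepsilon>1.\end{cases}$$
For $\varepsilon\le1$, a direct comparison shows that
$$\Phi=\sqrt{L/\varepsilon}\ \text{ if }\varepsilon L\ge\Lambda^2,\qquad \Phi=\Psi\ \text{ if }\varepsilon L\le\Lambda^2.\tag{1}$$

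**Theorem 1 (upper bound).** For every $\varepsilon>0$ there is a polynomial-time $\varepsilon$-DP algorithm with ratio $O(\Phi)$ for all $n$-point metrics and all facility costs.

**Theorem 2 (lower bound).** Let $n$ exceed an absolute constant, let $\varepsilon>0$, and let $0\le\delta\le\frac{\varepsilon}{100}e^{-L/\Phi}$. There are an $n$-point metric and facility costs such that, for every $m\ge3L/\varepsilon$, every $(\varepsilon,\delta)$-DP algorithm on $m$ clients has ratio $\Omega(\Phi)$. If all facility costs must be equal, the same holds with $\Omega(\min\{n,\Phi\})$.

All implied constants are absolute. The optimal ratio is therefore $\Theta(\Phi)$:

| Range of $\varepsilon$ | Optimal ratio, up to constants |
|---|---|
| $\varepsilon\ge(\ln L)^2/L$ | $1+\sqrt{L/\varepsilon}$ |
| $1/(L\ln L)\le\varepsilon\le(\ln L)^2/L$ | $\big(L^2/(\varepsilon\ln L)\big)^{1/3}$ |
| $1/n\le\varepsilon\le1/(L\ln L)$ | $\sqrt{L/(\varepsilon\ln(1/\varepsilon))}$ |
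| $\varepsilon\le1/n$ | $1/\sqrt\varepsilon$ |

With equal facility costs the identity map has ratio at most $n$, so the optimal ratio in that case is $\Theta(\min\{n,\Phi\})$.

These results improve on earlier work in three ways.

* Theorem 1 improves the upper bound by a factor $\Omega(\sqrt{\log n})$ for every $\varepsilon\le1$.
* Theorem 2 contains the main theorem of [Man24]. It is asymptotically stronger than both earlier lower bounds whenever $n^{-o(1)}\le\varepsilon=o((\ln L)^2/L)$. For example, at $\varepsilon=L^{-2}$ the known bounds were $\Omega(L)$ and $O(L^2)$, and the answer is $\Theta(L^{3/2}/\sqrt{\ln L})$.
* For fixed $\varepsilon,c>0$, Theorem 2 covers $\delta=m^{-c}$ once $m\ge\exp(C\sqrt{\log n})$, where $C=C(\varepsilon,c)$. In particular it covers $m=n$. Large values of $m$ are handled by padding the dataset. We do not determine the optimal ratio for $\delta$ outside the stated range.

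### Techniques and credit

The algorithm processes distance scales from small to large and suppresses candidates near earlier choices, in the spirit of Mettu and Plaxton [MP03]. Its candidates are the cells of exponential-shift partitions [MPX13], used as sparse partitions as in Filtser [Fil20]. The privacy argument, which applies one-sided threshold tests to a subsample, is due to Ghazi et al. [GKK+24].

The gain over tree embeddings comes from a trade-off. With cells of diameter $ar$, a ball of radius $O(r)$ meets only $e^{O(1+L/a)}$ cells in expectation. A cluster can therefore be detected from about $(1+L/a)/\varepsilon$ clients. For constant $\varepsilon$, this balances the stretch $a$ at $a\approx\sqrt L$. The main work is to lose nothing further across scales and facility costs.

The lower bound is a packing argument [HT10]. It builds on Manurangsi's idea of placing clients around a random vertex of a graph. We use random walks on an expander, as [BCK11] did for private Steiner tree. The new ingredient is to plant two clusters of different radii that make incompatible demands on $\psi$.

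## 2. The algorithm

### 2.1 Random partitions

The following property of the partition of [MPX13] is standard. We include the proof.

**Lemma 3.** For every $\Delta>0$ one can efficiently sample a partition of $V$ into cells of diameter at most $\Delta$ such that, for all $x\in V$ and $s\ge0$,
$$\mathbb E\,\#\{P:d(x,P)\le s\}\le2e^{8Ls/\Delta}.$$

*Proof.* Draw independent exponential variables $Z_v$ of rate $\beta=4L/\Delta$. If some $Z_v>\Delta/2$, output the partition into singletons. This event has probability at most $1/n$, so it contributes at most $1$ to the expectation.

Otherwise assign each $y$ to a point $v$ maximizing $Z_v-d(y,v)$. Then $d(y,v)\le Z_v-Z_y\le\Delta/2$, which gives the diameter bound.

If the cell of $v$ contains a point within distance $s$ of $x$, the triangle inequality gives
$$Z_v-d(x,v)\ge\max_{u\ne v}\big(Z_u-d(x,u)\big)-2s.$$
For every real $z$ we have $\Pr[Z_v\ge z-2s]\le e^{2\beta s}\Pr[Z_v\ge z]$. Conditioning on the other variables, the displayed event has probability at most $e^{2\beta s}$ times the probability that $v$ is the maximizer for $x$. The latter probabilities sum to $1$ over $v$. So the expectation is at most $1+e^{2\beta s}$. ∎

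### 2.2 Parameters

Given a *stretch* $a\ge12$, set
$$p=\tfrac14\min\{\varepsilon,1\},\qquad\lambda=\max\{\varepsilon,1\},\qquad\theta=1+\frac La,\qquad k=4+\frac{3200\,\theta}{\varepsilon}.$$
Note that $pk\ge1$. Call $a$ *admissible* if one of the following holds:

* **(I)** $k\le a$;
* **(II)** $a<k\le a^2/12$ and $200Lk/a^2\le\ln a$.

**Lemma 4.** The stretch $a=C\Phi$ with $C=10^4$ is admissible.

*Proof.* Suppose first that $\varepsilon>1$, or that $\varepsilon\le1$ and $\varepsilon L\ge\Lambda^2$. Then $\varepsilon\ge1/L$ and $\Phi=\max\{1,\sqrt{L/\varepsilon}\}$. Hence $1\le a/C$, $\;1/\varepsilon\le\sqrt{L/\varepsilon}\le a/C$, and $L/(a\varepsilon)\le a/C^2$. It follows that $k\le(3204/C+3200/C^2)a\le a$, so (I) holds.

Otherwise $\varepsilon\le1$, and $a=C\Psi$ by (1). Put $y=L/\varepsilon\ge1$. Since $\Lambda=1+\ln y\le2\sqrt y$, we have $a\ge C\Psi_2\ge(ey)^{1/4}$. Thus $\Lambda\le4\ln a\le4a$. Using $k\le3204\,\theta/\varepsilon$, we obtain
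$$\frac{Lk}{a^2}\le3204\Big(\frac L{\varepsilon a^2}+\frac{L^2}{\varepsilon a^3}\Big)\le3204\,(C^{-2}+C^{-3})\,\Lambda\le\frac{\ln a}{200},$$
$$\frac k{a^2}\le3204\Big(\frac1{\varepsilon a^2}+\frac L{\varepsilon a^3}\Big)\le\frac{3204}{C^2}\Big(1+\frac\Lambda a\Big)\le\frac1{12}.$$
So (I) or (II) holds. ∎

We will show that every admissible $a$ gives an $\varepsilon$-DP algorithm with ratio $O(a)$. By Lemma 4, this proves Theorem 1.

### 2.3 Description

Let $\kappa_-$ and $\kappa_+$ be the smallest and largest positive numbers among all distances and facility costs. The *scales* are the integer powers of two in $[\kappa_-/(mka),\,16\kappa_+]$.

For each scale $r$, sample a partition $\mathcal P_r$ from Lemma 3 with $\Delta=ar$. Cells at different scales are treated as different objects. For $P\in\mathcal P_r$, let $w_P$ be a cheapest point within distance $ar$ of $P$, and set
$$f(P)=f_{w_P},\qquad T_P=f(P)/r.$$
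Every point of $P$ is within distance $2ar$ of $w_P$. None of this depends on the client locations. All ties are broken by a fixed order.

The algorithm maintains a list of *cores*. Each core is a subset $A\subseteq V$ with a scale $r_A$ and a facility.

1. Sample each client independently with probability $p$.
2. For each $v$ with $f_v=0$, create the core $\{v\}$ with scale $0$ and facility $v$.
3. Process the scales $r$ in increasing order, and the cells $P\in\mathcal P_r$ in a fixed order. Let $W$ be the union of the cores created so far, with $d(y,\emptyset)=\infty$, and put
$$A_P=\{y\in P:d(y,W)>2r\},\qquad U_P=\{x\in V:d(x,A_P)\le r\}.$$
If $A_P=\emptyset$, skip $P$. Otherwise *test* $P$: let $N_P$ be the number of sampled clients in $U_P$, and *accept* $P$ with probability
$$\pi_P=\begin{cases}1&\text{if }T_P\le k,\\ \min\{1,\ e^{\lambda(N_P-pT_P)}\}&\text{if }T_P>k.\end{cases}$$
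If $P$ is accepted, create the core $A_P$ with scale $r$ and facility $w_P$.
4. For each $x\in V$, let $\psi(x)$ be the facility of a core attaining
$$\tau(x)=\min_{\text{cores }A}\big(r_A+d(x,A)\big).$$

Lemma 7 shows that at least one core exists. If the core chosen for $x$ is $A_P$, we say that $x$ *uses* $P$. There are $O(\log(mka\kappa_+/\kappa_-))$ scales, so the algorithm takes polynomially many arithmetic and sampling operations.

The function $\tau$ is 1-Lipschitz. If $A$ is the core chosen for $x$, then
$$d(x,\psi(x))\le d(x,A)+2ar_A\le2a\,\tau(x).\tag{2}$$

**Lemma 5.** The following hold for every sequence of accept/reject decisions.

(a) If $P$ is tested, then $U_P$ is disjoint from $U_Q$ for every previously accepted cell $Q$.

(b) If $P\in\mathcal P_r$ is accepted, then $\tau(x)\ge r$ for all $x\in U_P$.

*Proof.* A point $x\in U_P$ is at distance greater than $r$ from every earlier core. Earlier cores have scale at most $r$, which gives (a). The core $A_P$ and all later cores have scale at least $r$, which gives (b). ∎

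### 2.4 Privacy

**Lemma 6.** The algorithm is $\varepsilon$-DP.

*Proof.* Fix the partitions. The sequence $\omega$ of decisions determines every $A_P$, every $U_P$, and the output. Let $\xi\in\{0,1\}^m$ be the sampling indicators. Then
$$\Pr[\omega\mid\xi]=\prod_{P\text{ accepted}}\pi_P\prod_{P\text{ rejected}}(1-\pi_P).\tag{3}$$
Change $\xi_i$ from $0$ to $1$. No factor of the second product increases. By Lemma 5(a), at most one factor of the first product changes, and it grows by a factor of at most $e^\lambda$.

Let $q=\Pr[\omega\mid\xi_i=0]$, which does not depend on $x_i$. For every value of $x_i$,
$$(1-p)\,q\le\Pr[\omega]\le(1-p+pe^\lambda)\,q.$$
Changing $x_i$ therefore multiplies $\Pr[\omega]$ by at most $1+pe^\lambda/(1-p)$. If $\varepsilon\le1$, this is at most $1+e\varepsilon/3\le e^\varepsilon$. If $\varepsilon>1$, it equals $1+e^\varepsilon/3\le e^\varepsilon$. ∎

## 3. The approximation ratio

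Fix an optimal solution in which every open facility serves a client. Let $o_i$ be the facility serving client $i$, and let $d_i=d(x_i,o_i)$. Define the deterministic function
$$\rho(x)=\min_{u\in V}\max\{f_u/k,\ d(x,u)/a\}.$$

### 3.1 Connection cost

**Lemma 7.** Let $x\in P\in\mathcal P_r$. If $x\notin A_P$ or $P$ is accepted, then $\tau(x)\le3r$. Moreover, $\tau(x)\le6\rho(x)$ for every $x\in V$.

*Proof.* If $x\notin A_P$, some core of scale at most $r$ is within distance $2r$ of $x$. If $x\in A_P$ and $P$ is accepted, then $\tau(x)\le r$. This proves the first claim.

If $\rho(x)=0$, then $f_x=0$ and $\tau(x)=0$. Otherwise $\kappa_-/(ka)\le\rho(x)\le\kappa_+$, so there is a scale $r\in[\rho(x),2\rho(x))$. Some point of cost at most $kr$ lies within distance $ar$ of $x$. Hence the cell $P\in\mathcal P_r$ containing $x$ has $T_P\le k$, and it is accepted if it is tested. The first claim gives $\tau(x)\le3r\le6\rho(x)$. ∎

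**Lemma 8.** $\mathbb E\sum_i\tau(x_i)\le43\,\mathrm{OPT}$.

*Proof.* Let $o$ be an optimal facility, serving a set $I$ of $c$ clients. Put $F=f_o+\sum_{i\in I}d_i$. Since $\tau$ is 1-Lipschitz, $\sum_{i\in I}\tau(x_i)\le c\,\tau(o)+F$. It therefore suffices to show that $c\,\mathbb E\tau(o)\le42F$. This is trivial if $f_o=0$, so assume $f_o>0$.

Then $F/c\in[\kappa_-/m,\,2\kappa_+]$, so there is a scale $r\in[4F/c,\,8F/c)$. At least $3c/4$ clients of $I$ are within distance $r$ of $o$. Let $J$ be the number of these that are sampled. Its mean $\nu$ is at least $3pc/4$ and its variance is at most $\nu$. By Chebyshev's inequality,
$$\Pr[J<pc/4]\le\Pr[J<\nu/3]\le\frac9{4\nu}\le\frac3{pc}.$$

The cell $P\in\mathcal P_r$ containing $o$ has $T_P\le f_o/r\le c/4$. Suppose $J\ge pc/4$. If $o\in A_P$, then $N_P\ge J\ge pT_P$, so $P$ is accepted. Whether or not $o\in A_P$, Lemma 7 gives $\tau(o)\le3r\le24F/c$.

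In all cases $\tau(o)\le6\rho(o)\le6f_o/k$. Hence
$$c\,\mathbb E\tau(o)\le24F+\frac{18f_o}{pk}\le42F.\qquad∎$$

By (2), the expected connection cost is at most $86a\cdot\mathrm{OPT}$.

### 3.2 Classifying the accepted cells

The facility cost is at most the sum of $f(P)$ over the cells used by at least one client. For a tested cell $P$, let $m_P$ be the number of all clients in $U_P$, sampled or not. An accepted cell is

* of *type $0$* if $T_P\le k$;
* *heavy* if $T_P>k$ and $m_P\ge T_P/8$;
* of *type $j\ge1$* if $2^{j-1}k<T_P\le2^jk$ and $m_P<T_P/8$.

Every accepted cell lies in exactly one of these classes.

For a heavy cell $P\in\mathcal P_r$, Lemma 5(b) gives $f(P)=T_Pr\le8\sum_{i:x_i\in U_P}\tau(x_i)$. The sets $U_P$ of accepted cells are disjoint. By Lemma 8, the heavy cells cost $O(\mathrm{OPT})$ in expectation.

Cells of type $j\ge1$ are false positives. The next lemma shows that they are rare, even though the same sample is reused in every test.

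**Lemma 9.** Conditioned on all the partitions, each cell is of type $j\ge1$ with probability at most $e^{-200\theta2^j}$.

*Proof.* The partitions determine $T=T_P$, and we may assume $2^{j-1}k<T\le2^jk$. Let $\omega$ be a sequence of decisions preceding $P$. It determines $U_P$ and $m_P$. Suppose that under $\omega$ the cell $P$ is tested and $m_P<T/8$. We claim that
$$\Pr[\omega\text{ and }P\text{ is accepted}]\le e^{-\varepsilon T/8}\Pr[\omega].$$
Summing over such $\omega$ proves the lemma, since $\varepsilon T/8\ge\varepsilon k2^j/16\ge200\theta2^j$.

If $\varepsilon>1$, then $N_P\le m_P<T/8$ gives $\pi_P\le e^{\varepsilon(T/8-T/4)}$, and the claim follows.

Let $\varepsilon\le1$, so that $\lambda=1$ and $p=\varepsilon/4$. Put $g(\xi)=\Pr[\omega\mid\xi]$, which is a product of the form (3). By Lemma 5(a), a client $i$ with $x_i\in U_P$ affects only the rejection factors. So $g$ is nonincreasing in $\xi_i$.

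Every nonincreasing function $\phi:\{0,1\}\to[0,\infty)$ satisfies
$$\mathbb E[\phi(\xi_i)e^{\xi_i}]=\mathbb E\phi(\xi_i)+(e-1)p\,\phi(1)\le(1+2p)\,\mathbb E\phi(\xi_i).$$
Apply this in turn to each of the $m_P$ coordinates with $x_i\in U_P$, holding the others fixed. We get
$$\Pr[\omega\text{ and }P\text{ is accepted}]\le e^{-pT}\,\mathbb E[g(\xi)e^{N_P}]\le e^{-pT}(1+2p)^{T/8}\Pr[\omega]\le e^{-pT/2}\Pr[\omega].$$
This is the claim. ∎

Let $D_j(z,r,s)$ be the number of type-$j$ cells of $\mathcal P_r$ within distance $(s+24\cdot2^j)r$ of $z$. For $j\ge1$, Lemmas 3 and 9 and the inequality $L/a\le\theta$ give
$$\mathbb E D_j(z,r,s)\le2\exp\Big(\frac{8L(s+24\cdot2^j)}a-200\theta2^j\Big)\le2\exp\Big(\frac{8Ls}a-8\theta2^j\Big).$$

Put $b=k/a$. Under (I) we have $8Lb/a\le8\theta\le4\theta2^j$. Under (II) we have $8Lb/a\le\ln a$. In both cases,
$$\mathbb E D_j(z,r,0)\le2e^{-4\cdot2^j},\qquad\mathbb E D_j(z,r,b)\le2a\,e^{-4\cdot2^j}\qquad(j\ge1).\tag{4}$$
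Under (II) we also have $b>1$, so Lemma 3 alone gives
$$\mathbb E D_0(z,r,b)\le2e^{200Lb/a}\le2a.\tag{5}$$

**Lemma 10.** If $x$ uses a cell $P\in\mathcal P_r$ of type $j\ge0$, then
$$2^{-j-2}\rho(x)\le r\le6\rho(x)\qquad\text{and}\qquad d(x,P)\le24\cdot2^jr.$$

*Proof.* We have $r+d(x,A_P)=\tau(x)\le6\rho(x)$. Take $u=w_P$ in the definition of $\rho$. Since $a\ge12$,
$$\rho(x)\le\max\{2^jr,\ 2r+d(x,A_P)/a\}\le\max\{2^jr,\ 2r+\rho(x)/2\}.$$
Thus $\rho(x)\le2^{j+2}r$. Finally, $d(x,P)\le d(x,A_P)\le6\rho(x)\le24\cdot2^jr$. ∎

### 3.3 The cost of cells of type $j\ge0$

Suppose client $i$ uses a type-$j$ cell $P\in\mathcal P_r$, so that $f(P)\le2^jkr$. Call the use *far* if $d_i\ge br$, and *near* otherwise.

**Far uses.** Here $f(P)\le2^ja\,d_i$, and we charge $f(P)$ to client $i$. Each client uses at most one cell, so the charges of type $0$ total at most $a\sum_id_i$.

For $j\ge1$, Lemma 10 confines $r$ to at most $j+5$ scales, which are determined by $\rho(x_i)$. It also shows that $D_j(x_i,r,0)\ge1$. By (4), the expected charge to client $i$ from all types $j\ge1$ is at most
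$$a\,d_i\sum_{j\ge1}2^j(j+5)\cdot2e^{-4\cdot2^j}=O(a\,d_i).$$
So the cells with a far use cost $O(a)\cdot\mathrm{OPT}$ in expectation.

**Near uses.** Write $o=o_i$. Under either (I) or (II) we have $b\le a/12$. By Lemma 10,
$$r/6\le\rho(x_i)\le\max\{f_o/k,\ d_i/a\}\le\max\{f_o/k,\ r/12\}.$$
This forces $r\le6f_o/k$. Also $d(o,P)\le(b+24\cdot2^j)r$. Hence the type-$j$ cells that have a near use by some client of $o$ cost in total at most
$$\sum_{r\le6f_o/k}2^jkr\,D_j(o,r,b).$$
The scales in this sum add up to at most $12f_o/k$. There are three cases.

* For $j\ge1$, (4) bounds the expectation by $24\cdot2^je^{-4\cdot2^j}af_o$. The sum over $j$ is $O(af_o)$.
* For $j=0$ under (II), (5) bounds the expectation by $24af_o$.
* For $j=0$ under (I), we argue directly. A type-$0$ cell used by client $i$ costs at most $kr\le a\tau(x_i)$. By Lemma 8, all such cells together cost at most $43a\cdot\mathrm{OPT}$ in expectation.

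Summing the first two bounds over the optimal facilities, the cells with a near use cost $O(a)\cdot\mathrm{OPT}$ in expectation.

Adding the connection cost and the heavy cells gives $\mathbb E\,\mathrm{cost}(\psi)=O(a)\cdot\mathrm{OPT}$. With Lemmas 4 and 6, this proves Theorem 1. ∎

## 4. The lower bound

Let $\mathcal A$ be an $(\varepsilon,\delta)$-DP algorithm with parameters as in Theorem 2. If $X$ and $X'$ differ in at most $\ell$ coordinates, iterating the definition of privacy gives
$$\Pr[\mathcal A(X)\in E]\le e^{\varepsilon\ell}\big(\Pr[\mathcal A(X')\in E]+\delta/\varepsilon\big).\tag{6}$$
All $o(1)$ terms below tend to zero as $n\to\infty$, uniformly in $\varepsilon$.

### 4.1 Extreme values of $\varepsilon$

If $\varepsilon>L/100$, then $\Phi\le10$ and the theorem is trivial.

Suppose $\varepsilon\le n^{-1/10}$. Then $\Lambda\ge L/10$ and $L\le10\ln(1/\varepsilon)\le20\varepsilon^{-1/2}$, so $\Phi=O(\varepsilon^{-1/2})$. The required bound is essentially that of [EGLW19]. We prove it in the form we need.

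Let all distances between distinct points be $1$. By (6), an event of probability at least $1/2$ keeps probability at least $\frac1{2e}-\frac1{100}>\frac16$ when at most $1/\varepsilon$ clients are moved.

*General costs.* Let $s=\lfloor\varepsilon^{-1/2}\rfloor$. Give one point $v$ cost $s$ and all other points cost $0$. Put one client at $v$ and the rest elsewhere, so that $\mathrm{OPT}\le1$. If $\Pr[\psi(v)=v]\ge1/2$, the ratio is at least $s/2$. Otherwise move $s^2$ further clients to $v$. Now $\mathrm{OPT}\le s$, and the expected connection cost is at least $s^2/6$.

*Equal costs.* Let $s=\min\{n,\lfloor\varepsilon^{-1/2}\rfloor\}$, and give every point cost $s$. Put one client on each point of an $s$-element set $S$, and put all remaining clients on one point of $S$. Then $\mathrm{OPT}\le2s$. If every $v\in S$ has $\Pr[\psi(v)=v]\ge1/2$, the expected facility cost is at least $s^2/2$. Otherwise move $s^2$ of the remaining clients to a point $v\in S$ for which this fails. Now $\mathrm{OPT}\le3s$, and the expected connection cost is at least $s^2/6$.

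In both cases the ratio is $\Omega(s)$, as required.

From now on assume $n^{-1/10}<\varepsilon\le L/100$. In this range we prove the bound $\Omega(\Phi)$ with equal facility costs.

### 4.2 Clusters in an expander

Friedman's theorem [Fri08] implies that for every $\eta>0$ and all large $n$ there is a 16-regular multigraph on $n$ vertices whose nontrivial adjacency eigenvalues have absolute value at most $2\sqrt{15}+\eta$. Since $2\sqrt{15}<8$, we may fix such a graph whose random-walk matrix $K$ has all nontrivial eigenvalues in $[-\frac12,\frac12]$. Let $d$ be its shortest-path metric.

If $S\subseteq V$ has density $\sigma=|S|/n$ and $v$ is a uniform vertex, then for every integer $h\ge0$,
$$\mathbb E\big[K^h\mathbf 1_S(v)\big]=\sigma,\qquad\operatorname{Var}\big[K^h\mathbf 1_S(v)\big]\le4^{-h}\sigma.\tag{7}$$

Put $R=L/6$. A ball of radius $R$ has at most $17^R\le\sqrt n$ points. Given $\psi$, call a point $x$ *short* if $d(x,\psi(x))\le R$, and *long* otherwise. Let $\sigma(\psi)$ be the density of the short points.

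An *$(\ell,h)$-cluster* is a random tuple of $\ell$ clients. We choose a uniform center $v$ and take the endpoints of $\ell$ independent $h$-step random walks from $v$. Given $v$, the clients lie in $S$ independently, each with probability $K^h\mathbf 1_S(v)$.

Our datasets consist of one or two clusters, with all remaining clients at one fixed vertex. If every facility costs $f$, an $(\ell,h)$-cluster can be served at cost at most $f+\ell h$, and the remaining clients at cost at most $f$.

A cluster has a *collision* under $\psi$ if two of its clients are short and are assigned to the same facility.

**Lemma 11.** For every fixed $\psi$, an $(\ell,h)$-cluster has a collision with probability at most $\ell^2(n^{-1/2}+4^{-h})$.

*Proof.* Let $S_u$ be the set of short points mapped to $u$, and let $\sigma_u$ be its density. Then $\sigma_u\le n^{-1/2}$ and $\sum_u\sigma_u\le1$. By (7), two given clients collide with probability
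$$\sum_u\mathbb E\big[(K^h\mathbf 1_{S_u}(v))^2\big]\le\sum_u(\sigma_u^2+4^{-h}\sigma_u)\le n^{-1/2}+4^{-h}.$$
Take a union bound over pairs of clients. ∎

**Lemma 12.** Let a random dataset $X$ contain a block $Y$ of $\ell$ clients that is independent of the other clients. Suppose an event $E(\psi,Y)$ has $\Pr_Y[E(\psi,Y)]\le q$ for every fixed $\psi$. Then
$$\Pr[E(\mathcal A(X),Y)]\le e^{\varepsilon\ell}(q+\delta/\varepsilon).$$

*Proof.* Form $X'$ by replacing $Y$ with a fixed tuple. Apply (6) for each value of $X$, and average. Since $\mathcal A(X')$ is independent of $Y$, we have $\Pr[E(\mathcal A(X'),Y)]\le q$. ∎

### 4.3 Larger $\varepsilon$: one cluster

Suppose that $\varepsilon>1$, or that $\varepsilon\le1$ and $\varepsilon L\ge\Lambda^2$. Then $\Phi=\sqrt{L/\varepsilon}$. In this case we follow the argument of [Man24].

Put $s=L/\Phi=\sqrt{\varepsilon L}$. Then $\ln L\le s\le L/10$ and $L/\varepsilon\le e^s$. Give every facility cost $f=R$. Use one $(\ell,h)$-cluster with $\ell=\lfloor\Phi\rfloor$ and $h=\lceil2s\rceil$. Then $\mathrm{OPT}\le2f+\ell h\le4L$.

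We have $\varepsilon\ell\le s$ and $\ell^2\le e^s$. By Lemmas 11 and 12, the probability of a collision under $\mathcal A(X)$ is at most
$$e^{2s}(n^{-1/2}+4^{-2s})+e^s\delta/\varepsilon\le o(1)+0.01.$$
If there is no collision, the short clients of the cluster use distinct facilities, and each long client pays more than $R$ to connect. The cost is then at least $\ell R=\Omega(\Phi L)$. Averaging over $X$ shows that the ratio is $\Omega(\Phi)$.

### 4.4 Smaller $\varepsilon$: two clusters

It remains to treat $n^{-1/10}<\varepsilon\le1$ with $\varepsilon L<\Lambda^2$. For large $n$ we have $\Lambda\le L$, so (1) gives
$$\Phi=\max\{\Psi_1,\Psi_2\},\qquad\varepsilon^{-1/2}\le\Phi\le\sqrt{L/\varepsilon}.$$
Either $\varepsilon<1/L$ or $\varepsilon<(1+2\ln L)^2/L$. Hence $\varepsilon=o(1)$ and $\Phi\to\infty$.

The inequalities $\Phi\ge\Psi_2$ and $\Phi\ge\Psi_1$ say that $\varepsilon\Lambda\Phi^2/L$ is at least $1$ and at least $L/\Phi$, respectively. One of them is an equality, so
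$$\varepsilon\Lambda\Phi^2/L=\max\{1,L/\Phi\}.\tag{8}$$

Give every facility cost $f=\Phi\Lambda$. The dataset contains two independent clusters:

* a *wide* $(\ell_1,h)$-cluster $Y$, with $\ell_1=\lfloor\Phi\rfloor$ and $h=\lceil2\Lambda\rceil$;
* a *tight* $(\ell_2,t)$-cluster $Z$, with $t=\lfloor L/\Phi\rfloor$ (possibly $0$) and $\ell_2=\lfloor(t+1)/\varepsilon\rfloor$.

Both $\ell_1$ and $\ell_2$ tend to infinity, and $\ell_1+\ell_2\le3L/\varepsilon\le m$. By (8),
$$\frac{\Phi f}{2L}\le\ell_2\le\frac{2\Phi f}L.$$
Consequently $\mathrm{OPT}\le3f+\ell_1h+\ell_2t\le8f$.

We show that if many points are short, the wide cluster opens many facilities. If few points are short, the tight cluster has a large connection cost. The two exceptional events are:

* $E_1$: $\sigma(\psi)>1/32$, and the clients of $Y$ are assigned to fewer than $\ell_1/128$ distinct facilities.
* $E_2$: $\sigma(\psi)\le1/32$, and fewer than $\ell_2/4$ clients of $Z$ are long.

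**The probability of $E_1$.** Fix $\psi$ with $\sigma=\sigma(\psi)>1/32$, and let $S$ be its set of short points. By (7) and Chebyshev's inequality,
$$\Pr_v\big[K^h\mathbf 1_S(v)<1/64\big]\le\frac{4^{-h}\sigma}{(\sigma/2)^2}\le128\cdot4^{-h}.$$
For every other center $v$, Hoeffding's inequality shows that fewer than $\ell_1/128$ clients are short with probability at most $e^{-\ell_1/8192}$. If there is no collision, the short clients use distinct facilities.

By Lemmas 11 and 12, for $\psi=\mathcal A(X)$ we therefore have
$$\Pr[E_1]\le e^{\varepsilon\ell_1}\Big(128\cdot4^{-h}+e^{-\ell_1/8192}+\ell_1^2(n^{-1/2}+4^{-h})+\delta/\varepsilon\Big).$$
We bound the terms as follows.

* We have $\varepsilon\ell_1\le\sqrt{\varepsilon L}\le\Lambda$ and $\ell_1^2\le e^\Lambda$. So the terms containing $4^{-h}$ total at most $129(e/4)^{2\Lambda}=o(1)$.
* The term containing $n^{-1/2}$ is at most $e^{2\Lambda}n^{-1/2}\le e^2L^2n^{-3/10}=o(1)$.
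* The term $e^{(\varepsilon-1/8192)\ell_1}$ is $o(1)$, because $\varepsilon=o(1)$.
* The last term is at most $0.01$, because $\varepsilon\ell_1\le\varepsilon\Phi\le L/\Phi$.

Thus $\Pr[E_1]\le0.01+o(1)$.

**The probability of $E_2$.** Fix $\psi$ with $\sigma(\psi)\le1/32$, and again let $S$ be its set of short points. By (7),
$$\Pr_v\big[K^t\mathbf 1_S(v)>1/2\big]\le\frac{4^{-t}/32}{(15/32)^2}\le\frac{4^{-t}}7.$$
For every other center, Hoeffding's inequality shows that fewer than $\ell_2/4$ clients are long with probability at most $e^{-\ell_2/8}$. Since $\varepsilon\ell_2\le t+1\le L/\Phi+1$, Lemma 12 gives, for $\psi=\mathcal A(X)$,
$$\Pr[E_2]\le\frac{e^{t+1}4^{-t}}7+e^{(\varepsilon-1/8)\ell_2}+\frac{e^{t+1}\delta}\varepsilon\le\frac e7+o(1)+\frac e{100}.$$

**Conclusion.** For large $n$ we have $\Pr[E_1]+\Pr[E_2]<1/2$. If neither event occurs, then
$$\mathrm{cost}(\psi)\ge\min\Big\{\frac{\ell_1f}{128},\ \frac{\ell_2R}4\Big\}\ge\frac{\Phi f}{256}.$$
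Hence some dataset has expected cost at least $\Phi f/512$ and optimum at most $8f$. The ratio is $\Omega(\Phi)$, which completes the proof of Theorem 2. ∎
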